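# Langlands parameters of supercuspidal representations of Sp(2l) beyond Swan conductor one

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $F$ be a finite extension of $\mathbb Q_p$, with ring of integers $\mathfrak o$, maximal ideal $\mathfrak p$ and residue field of order $q$. Normalize the valuation $v$ of $\bar F$ by $v(F^\times)=\mathbb Z$. For $E/F$ finite, put $U_E=1+\mathfrak p_E$, let $(\cdot,\cdot)_E$ be the Hilbert symbol, and write $\mathrm{Ind}_{E/F}$ for induction of Weil group representations. Let $G=\mathrm{Sp}(V)$ with $\dim V=2l\ge2$, and put $N=2l+1$.

### Previous results

Adrian and Kaplan [AK] determined the parameters of the simple supercuspidal representations of $G$ for odd $p$, and conjectured the answer for $\mathbb Q_2$. Other proofs for odd $p$ are in [Oi1, BHS2].

For odd $p$, Blondel, Henniart and Stevens [BHS1] determine the parameter of every supercuspidal representation up to unramified twists. Exact answers are known for epipelagic representations (Tam [Ta]) and, under restrictions on $p$, for tame toral ones (Oi [Oi2]).

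For $p=2$, the case $l=1$ follows from Kutzko's work on $\mathrm{GL}_2$ (see [BH2]). In general rank, the best result I know is that of Henniart and Oi [HO], extending Henniart's result for $\mathbb Q_2$: the simple supercuspidal representations correspond to the irreducible parameters $W_F\to\mathrm{SO}_N(\mathbb C)$ of Swan conductor $1$. Irreducible parameters exist only for $p=2$, and are classified in [BH3]. For higher conductor, inducing data for the corresponding representations of $G$ do not seem to have been known.

We construct these representations and compute their parameters, for every conductor, under a minimality condition that is automatic when $N$ is prime.

### The dyadic construction

Until Section 8, assume $p=2$. Fix a character $\psi$ of $F$ with $\psi(x)=(-1)^{\mathrm{Tr}_{\mathbb F_q/\mathbb F_2}\bar x}$ on $\mathfrak o$, and put $\psi_E=\psi\circ\mathrm{tr}_{E/F}$. Let $m$ be odd with $0<m<2Nv(2)$, and put $k=m/N$. Thus
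$$v(2)>k/2.\tag{1}$$
A *datum* is a pair of polynomials over $F$,
$$A=T^l+\sum_{i=0}^{l-1}a_iT^i,\qquad D=\sum_{i=0}^{l-1}d_iT^{2i},$$
with $v(a_i)\ge-(l-i)k$, $v(d_i)\ge-(N-2i)k$ and $v(d_0)=-m$. The $N$ roots of
$$P=TA^2-D$$
have valuation $-k$. The datum is *regular* if their pairwise differences also have valuation $-k$. If $\gcd(m,N)=1$, every datum is regular and $P$ is irreducible.

Choose a symplectic basis $e_i,f_i$ $(0\le i<l)$ with $\langle e_i,f_i\rangle=1$, and put $\omega_i=(l-i-\frac14)k$. For $w=\sum(x_ie_i+y_if_i)$ define
$$v(w)=\min_i\{v(x_i)+\omega_i,\ v(y_i)-\omega_i\},$$
$$Q(w)=x_{l-1}^2+x_{l-1}\sum_{i=0}^{l-1}a_iy_i-\sum_{i=1}^{l-1}x_{i-1}y_i-\sum_{i=0}^{l-1}d_iy_i^2 .$$
Linear maps between valued spaces get the operator valuation $v(L)=\inf_w(v(Lw)-v(w))$.

Identify $w\otimes w'$ with the endomorphism $\langle w',\cdot\rangle w$. Then $\mathfrak{sp}(V)$ is the space of symmetric tensors. Let $Q[\cdot]$ be the linear form on it with $Q[w\otimes w]=Q(w)$. Let $\mathbf p$ be the projection onto $V^+=\mathrm{span}(e_i)$ along $V^-=\mathrm{span}(f_i)$. Put
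$$J=\{g\in G:v(g-1)>k/2\},\qquad J'=\{g\in G:v(g-1)\ge k/2\}.$$
For $g\in J'$ put
$$S(g)=(g-1)\bigl(1+\mathbf p(g-1)\bigr)^{-1}\in\mathfrak{sp}(V),\qquad\theta(g)=\psi(Q[S(g)]).$$

Call an irreducible parameter $W_F\to \mathrm{SO}_N(\mathbb C)$ *minimal* if it has positive slope $k$ and is multiplicity free on the ramification group $W_F^k$.

**Theorem A.** *Let $(A,D)$ be a regular datum.*

1. *The function $\theta$ is a character of $J$. Let $t$ be a root of $P$ and $E=F(t)$. There is a unique character $\chi_t$ of $U_E$ such that, for some $\alpha\in E$ with $v(\alpha-t)>-k$,*
$$\chi_t(1+x)=\psi_E(\alpha x)\ \ (v(x)>k/2),\qquad \chi_t(u)=\bigl(A(\alpha)^2+4D(\alpha),u\bigr)_E\ \ (u\in U_E).\tag{2}$$
*An explicit iteration computes it in at most $\lceil\log_2m\rceil$ steps.*

2. *Every irreducible smooth representation of $G$ containing $(J,\theta)$ is supercuspidal. Its parameter is $\bigoplus_t\mathrm{Ind}_{F(t)/F}\,\xi_t$, with one root $t$ for each irreducible factor of $P$, where $\xi_t$ is a quadratic character extending $\chi_t$.*

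3. *If $P$ is irreducible, there is exactly one such representation $\pi$. Its parameter is $\mathrm{Ind}_{E/F}\,\xi$, where $\xi$ is the unique quadratic character with*
$$\xi|_{U_E}=\chi_t,\qquad \xi|_{F^\times}=\det\mathrm{Ind}_{E/F}1 .$$
*There is a unique irreducible representation $\kappa$ of $J'$ containing $\theta$, and $\pi=\text{c-Ind}_{J'}^G\kappa$. If $\gcd(m,N)=1$, then $J'=J$ and $\pi=\text{c-Ind}_J^G\theta$.*

4. *Every minimal irreducible parameter arises in part 3 from some regular datum. An irreducible parameter is minimal if its Swan conductor is prime to $N$, or if $N$ is prime.*

For $m=1$, $J$ is a pro-unipotent Iwahori subgroup and $\theta$ is affine generic. This is the case of [HO].

When $2l+1$ is prime, Theorem A gives inducing data and the exact parameter for **every** representation of $G$ whose lift to $\mathrm{GL}_{2l+1}$ is supercuspidal. For $\mathrm{Sp}_4(\mathbb Q_2)$ there are 18 such representations, and only one is simple supercuspidal. We do not treat non-minimal parameters, and for reducible $P$ we do not determine the $\xi_t$ on uniformizers.

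Section 8 gives a counterpart for odd $p$ and arbitrary depth, whose case $m=1$ is the main theorem of [AK].

The polynomial $P$ was suggested by Kutzko's cubic polynomial for $\mathrm{GL}_2$. The idea of reading conductors from Plancherel measures comes from Shahidi and from [BHK]. We need only a lower bound for the norm of one intertwining operator, so no theory of types for $p=2$ is required.

## 2. Results used

Write $a(\cdot)$ and $\mathrm{Sw}(\cdot)$ for the Artin and Swan conductors.

**(R1)** [Ar, Theorem 1.5.1], [Xu]. Tempered irreducible representations $\pi$ of $G$ have parameters $\varphi_\pi:W_F\times\mathrm{SL}_2(\mathbb C)\to\mathrm{SO}_N(\mathbb C)$, with finite fibres. An irreducible parameter has a singleton packet. If a parameter is trivial on $\mathrm{SL}_2$ and is a sum of distinct irreducible orthogonal representations, its packet consists of supercuspidal representations.

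**(R2)** [Ar, Proposition 2.3.1]. Let $\Pi$ be a unitary supercuspidal representation of $\mathrm{GL}_n(F)$ with parameter $\rho$, and let $\pi$ be tempered. Let $\mathcal P,\bar{\mathcal P}$ be the standard opposite parabolic subgroups of $\mathrm{Sp}_{2(l+n)}(F)$ with Levi factor $\mathrm{GL}_n(F)\times G$. Give their unipotent radicals $\mathcal U,\bar{\mathcal U}$ the Haar measures for which the integral points have volume $1$. Consider the standard intertwining operator
$$\mathcal I:\mathrm{Ind}_{\mathcal P}(\Pi\otimes\pi)\to\mathrm{Ind}_{\bar{\mathcal P}}(\Pi\otimes\pi),\qquad \mathcal If(g)=\int_{\bar{\mathcal U}}f(\bar\nu g)\,d\bar\nu,$$
defined by analytic continuation. It becomes unitary when normalized by the Artin factors of $r=(\rho\otimes\varphi_\pi)\oplus\wedge^2\rho$. In particular, if $r$ has no inertia invariants, then $\mathcal I$ is regular and
$$\int_{\mathcal U}\|\mathcal If\|^2=q^{-a(r)}\int_{\bar{\mathcal U}}\|f\|^2 .$$

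**(R3)** [BH1]. Let $E/F$ be tame, and let $\xi$ be a character of $E^\times$ with $\xi(1+x)=\psi_E(\alpha x)$ for $v(x)>k/2$. Assume that $E=F(\alpha)$, and that $\alpha$ and the differences of its distinct conjugates have valuation $-k$. Then $\mathrm{Ind}_{E/F}\xi$ is irreducible, and the corresponding representation of $\mathrm{GL}_F(E)$ contains the character
$$\tilde\theta(u(1+L))=\xi(u)\,\psi(\mathrm{Tr}\,\alpha L)\qquad(u\in U_E,\ L\in\mathrm{End}_F(E),\ v(L)>k/2).$$
This uses only that the rectifier of [BH1] is tamely ramified.

**(R4)** [BP, Theorem 1.1]. If $\varphi_\pi$ is irreducible and $\wedge^2\varphi_\pi$ has no inertia invariants, the formal degree of $\pi$ is $d(\pi)=q^{a(\wedge^2\varphi_\pi)/2}$. The measure is the one given by a Chevalley basis and $\mathrm{vol}(\mathfrak o)=1$. We use this only for the last two sentences of Theorem A(3).

## 3. The character θ

Let $b(w,w')=Q(w+w')-Q(w)-Q(w')$. Checking on basis vectors, and using (1) for the diagonal entries of $b$, we get
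$$v(Q(w))\ge2v(w)-\tfrac{3k}2,\qquad v(b(w,w'))\ge v(w)+v(w')-k.\tag{3}$$
These inequalities persist after extension of scalars.

Let $L^*$ be the symplectic adjoint of $L$. Then $\mathbf p+\mathbf p^*=1$, and $L\mapsto-L^*$ is transposition of tensors. Call an element of $\mathfrak{sp}(V)$ *negligible* if it has the form
$$S+L-L^*,\qquad S\in\mathfrak{sp}(V),\quad v(S)>3k/2,\quad v(L)>k.$$
Expanding in the basis and using (3) shows that $\psi(Q[\cdot])$ is trivial on negligible elements.

**Lemma 1.** *If $g,g'\in J'$ and at least one lies in $J$, then $\theta(gg')=\theta(g)\theta(g')$. Hence $\theta|_J$ is a character, and it is normalized by $J'$.*

*Proof.* Write $g=(1+C)\,\mathbf m(a)\,(1+B)$. Here $B:V^-\to V^+$ and $C:V^+\to V^-$ lie in $\mathfrak{sp}(V)$, and $\mathbf m(a)$ is the Levi element attached to $a\in\mathrm{GL}(V^+)$. Block multiplication gives
$$S(g)=B+C+L-L^*,\qquad L=1-a^{-1}\in\mathrm{End}(V^+).$$
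In particular $S(g)\in\mathfrak{sp}(V)$. With $c=1+BC'\in\mathrm{GL}(V^+)$, the coordinates of $gg'$ are
$$C+\mathbf m(a)C'c^{-1}\mathbf m(a)^{-1},\qquad aca',\qquad\mathbf m(a')^{-1}c^{-1}B\,\mathbf m(a')+B'.$$
Put $C''=C'c^{-1}$. Then $C''-C'\in\mathfrak{sp}(V)$ has valuation at least $2v(C')+v(B)>3k/2$. Writing $\mathbf m(a)=1+H$, we have
$$\mathbf m(a)C''\mathbf m(a)^{-1}-C''=HC''-(HC'')^*+HC''H^*,$$
which is negligible. The third coordinate is treated in the same way. Finally, $1-(aca')^{-1}$ differs from $(1-a^{-1})+(1-a'^{-1})$ by an element of valuation $>k$. So $S(gg')-S(g)-S(g')$ is negligible. ∎

## 4. The character $\chi_t$

Let $\varpi$ be a uniformizer of $F$. After rescaling its variable, $P$ has separable reduction, so it splits over an unramified extension of $F(\varpi^{1/N})$. Thus $E=F(t)$ is tame, with ramification index dividing $N$.

Call a rational number *odd* if it is a quotient of odd integers. For a nontrivial character $\chi$ of $U_E$, let $\lambda(\chi)$ be the largest $r$ such that $\chi$ is nontrivial on $\{1+x:v(x)\ge r\}$. Put $\lambda(1)=0$. For $s\in E$ with $v(s)\ge-k$, put $\eta_s=(1+4s,\cdot)_E|_{U_E}$. We use three standard facts.

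* **(H1)** $\lambda(\eta_s)\le\max(0,-v(s))$. If $r=-v(s)$ is positive and odd, then $\eta_s(1+x)=\psi_E(sx)$ for $v(x)\ge r$.
* **(H2)** $\eta_s/\eta_{s'}=\eta_{(s-s')/(1+4s')}$.
* **(H3)** If $\chi$ is quadratic and $0<\lambda(\chi)<2v(2)$, then $\lambda(\chi)$ is odd.

For (H1), adjoin a root of $y^2+y=s$. The norm of $1+wy$ is $1-w-sw^2$, and for odd $r$ the extension is ramified with break $r\,e(E/F)$. Fact (H2) is multiplicativity of the Hilbert symbol. Fact (H3) follows from $(1+w)^2=1+w^2+2w$.

We have $P'\equiv A^2$ modulo terms divisible by $2$, and $v(P'(t))=-2lk$. Therefore $v(A(z))=-lk$ on the disc $\mathcal D=\{z\in E:v(z-t)>-k\}$. Put $R=D/A^2$, so that $R(t)=t$. For $z,z'\in\mathcal D$ and $k/2\le r<k$, we claim
$$v(z-z')\ge-r\ \Longrightarrow\ v(R(z)-R(z'))\ge k-2r.\tag{4}$$
Indeed, $z'/z$ and $A(z')/A(z)$ are congruent to $1$ modulo valuation $\ge k-r$. By (1), their squares are congruent to $1$ modulo valuation $\ge2(k-r)$. Since $D$ is a polynomial in $T^2$, (4) follows.

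Let $\mathcal X$ be the set of quadratic characters $\chi$ of $U_E$ with $\chi(1+x)=\psi_E(tx)$ for $v(x)\ge k$. It contains $\eta_t$. For $\chi\in\mathcal X$, choose $\alpha\in\mathcal D$ with $\chi(1+x)=\psi_E(\alpha x)$ for $v(x)>k/2$. This $\alpha$ is unique modulo valuation $\ge-k/2$. By (4), (H1) and (H2), the rule
$$\Phi(\chi)=\eta_{R(\alpha)}$$
gives a well-defined map $\mathcal X\to\mathcal X$, and
$$\lambda(\Phi\chi/\Phi\chi')\le\max\bigl(0,\,2\lambda(\chi/\chi')-k\bigr).\tag{5}$$
The quantity $k-\lambda(\chi/\chi')$ is at least $1/N$. It at least doubles at each step until it reaches $k$. So $\Phi^j$ is constant when $2^j\ge m$, and $\Phi$ has a unique fixed point $\chi_t$. The fixed point equation is (2). This proves Theorem A(1).

## 5. The conductor bound

Fix a root $t$, put $E=F(t)$ and $n=[E:F]$, and take $\alpha$ as in (2). Let
$$\xi_0=(A(\alpha)^2+4D(\alpha),\cdot)_E,\qquad\rho=\mathrm{Ind}_{E/F}\xi_0,$$
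and let $\Pi$ be the representation of $\mathrm{GL}_F(E)$ with parameter $\rho$. By (R3), $\Pi$ contains $\tilde\theta$.

**Proposition 2.** *Let $\pi$ be an irreducible tempered representation containing $(J,\theta)$. If $\rho\otimes\varphi_\pi$ has no inertia invariants, then $\mathrm{Sw}(\rho\otimes\varphi_\pi)\le2lnk$.*

### 5.1. Linear algebra

Give $E$ the trace form, and let $L^\top$ be the adjoint of $L\in\mathrm{End}_F(E)$. Let $F'$ be a Galois closure of $E$, so that $E\otimes F'=F'^n$. The conjugates $\alpha_i$ satisfy $v(\alpha_i-\alpha_j)=-k$. By the Vandermonde determinant, $1,\alpha,\dots,\alpha^{n-1}$ is an orthogonal basis of $F'^n$ for the sup norm. Its dual basis is orthogonal too, with opposite valuations.

View $L\in\mathrm{End}_F(E)$ as an $n\times n$ matrix over $F'$. Then $v(L)$ is the least valuation of an entry, $L^\top$ is the transpose, and $E$ consists of the diagonal elements.

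Let $\mathfrak s$ be the space of symmetric elements of $\mathrm{End}_F(E)$ with zero diagonal. The symmetric elements form $E\oplus\mathfrak s$, and $\mathrm{Tr}(E\mathfrak s)=0$. Every $\sigma'\in\mathfrak s$ can be written
$$\sigma'=\sigma_1+\sigma_1^\top,\qquad v(\sigma_1)\ge v(\sigma').\tag{6}$$
Indeed, take the off-diagonal entries of $\sigma_1$ to be $\sigma'_{ij}\alpha_i/(\alpha_i-\alpha_j)$ and its diagonal to be zero. This is Galois equivariant, so $\sigma_1$ is defined over $F$.

The trace form identifies $\mathrm{Hom}_F(E,V)$ with $V_E=V\otimes E$, preserving valuations. For $X$ in this space, define $X^\dagger:V\to E$ by $\mathrm{tr}(c\,X^\dagger w)=\langle Xc,w\rangle$. Then $(X^\dagger LZ)^\top=-Z^\dagger L^*X$ for $L\in\mathrm{End}(V)$. Extend all forms $E$-linearly. Expanding in a basis of $V$ gives, for $c\in E$,
$$Q[XcX^\dagger]=\mathrm{tr}(cQ(X)),\quad Q[XcZ^\dagger+ZcX^\dagger]=\mathrm{tr}(c\,b(X,Z)),\quad\mathrm{Tr}(cX^\dagger LZ)=\mathrm{tr}(c\langle X,LZ\rangle).\tag{7}$$

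Put $Q_0(w)=\langle\mathbf pw,w\rangle=\sum x_iy_i$ and $Q_\alpha=Q+\alpha Q_0$. Let $b_0$ and $b_\alpha$ be their polar forms. The pair $Q_\alpha,b_\alpha$ satisfies (3).

**Lemma 3.** *The signed discriminant of $Q_\alpha$ is $A(\alpha)^2+4D(\alpha)$. Under $\psi_E\circ b_\alpha$, the lattices $\{v\ge r\}$ and $\{v>k-r\}$ of $V_E$ are each other's annihilators.*

*Proof.* The span of $e_0,\dots,e_{l-2}$ is totally isotropic. Its orthogonal is given by $y_i=\alpha^iy_0$. The form induced on the quotient is $x_{l-1}^2+A(\alpha)x_{l-1}y_0-D(\alpha)y_0^2$. This proves the first claim.

Write $b_\alpha(w,w')=\langle Lw,w'\rangle$, so that $v(L)\ge-k$. The block $(b_\alpha(e_i,f_j))$ has determinant $A(\alpha)$. On $V^+\times V^+$ and $V^-\times V^-$, the bound (3) for $b_\alpha$ is strict by (1). Hence $v(\det L)=-2lk$, and Cramer's rule gives $v(L^{-1})\ge k$. This proves the second claim. ∎

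### 5.2. An exact identity

Give $E\oplus V\oplus E$ the symplectic form $\mathrm{tr}(c_1c_2'-c_2c_1')+\langle w,w'\rangle$. The elements of $\mathcal U$ and $\bar{\mathcal U}$ are
$$\nu=\begin{pmatrix}1&X^\dagger&Y\\&1&X\\&&1\end{pmatrix},\qquad\bar\nu=\begin{pmatrix}1&&\\Z&1&\\Y'&-Z^\dagger&1\end{pmatrix},$$
where $Y=\sigma+X^\dagger\mathbf pX$ and $Y'=\tau-Z^\dagger\mathbf pZ$, with $\sigma,\tau$ symmetric. Write $\sigma=x+\sigma'$ and $\tau=z+\tau'$, with $x,z\in E$ and $\sigma',\tau'\in\mathfrak s$. Define compact open sets
$$\Omega:\quad v(X)\ge k/4,\quad v(x)\ge0,\quad v(\sigma')\ge k/2;$$
$$\bar\Omega:\quad v(Z)>k/4,\quad v(z)>0,\quad v(\tau')>k/2.$$

**Lemma 4.** *Let $\nu\in\Omega$, $\bar\nu\in\bar\Omega$ and $u=1+xz$. Then $\nu\bar\nu\in\bar{\mathcal U}\,(a,h)\,\mathcal U$, where $a$ lies in the domain of $\tilde\theta$ and $h\in J$. Moreover*
$$\tilde\theta(a)\theta(h)=\xi_0(u)\,\psi_E\!\left(\frac{xQ_\alpha(Z)-b_\alpha(X,Z)-zQ_\alpha(X)}{u}\right).\tag{8}$$

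*Proof.* Block elimination gives
$$a=1+X^\dagger Z+YY',\qquad h=1-XZ^\dagger-(Z+XY')a^{-1}(X^\dagger-YZ^\dagger).$$
Thus $v(a-u)>k/2$ and $v(h-1)>k/2$.

*The value $\tilde\theta(a)$.* Modulo valuation $>k$,
$$a\equiv u+X^\dagger Z+x(\tau'-Z^\dagger\mathbf pZ)+(\sigma'+X^\dagger\mathbf pX)z .$$
The terms $\sigma'$ and $\tau'$ contribute nothing, since $\mathrm{Tr}(E\mathfrak s)=0$. We have $\langle X,Z\rangle=-b_0(X,Z)+2\langle\mathbf pX,Z\rangle$, and $v(2\alpha\langle\mathbf pX,Z\rangle)>0$ by (1). So (7) gives
$$\tilde\theta(a)=\xi_0(u)\,\psi_E\bigl(\alpha u^{-1}[xQ_0(Z)-b_0(X,Z)-zQ_0(X)]\bigr).\tag{9}$$

*The value $\theta(h)$.* Let $\Xi=(X,Z):E^2\to V$. Then $h-1=-\Xi M\Xi^\dagger$, where
$$M=\begin{pmatrix}Y'a^{-1}&1-Y'a^{-1}Y\\a^{-1}&-a^{-1}Y\end{pmatrix},\qquad M^{-1}=\begin{pmatrix}Y&1+X^\dagger Z\\1&-Y'\end{pmatrix}.$$
Consequently $S(h)=-\Xi K^{-1}\Xi^\dagger$, with
$$K=M^{-1}-\Xi^\dagger\mathbf p\,\Xi=\begin{pmatrix}\sigma&1+X^\dagger\mathbf p^*Z\\1-Z^\dagger\mathbf pX&-\tau\end{pmatrix}.$$
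Apply (6) to $\sigma'$ and $\tau'$, and write $K=K_0+\Delta$ with $\Delta=\Delta_1+\Delta_1^\top$, where
$$K_0=\begin{pmatrix}x&1\\1&-z\end{pmatrix},\qquad K_0^{-1}=\frac1u\begin{pmatrix}z&1\\1&-x\end{pmatrix},\qquad\Delta_1=\begin{pmatrix}\sigma_1&X^\dagger\mathbf p^*Z\\0&-\tau_1\end{pmatrix}.$$
Put $\Xi_1=\Xi K_0^{-1}=(Xz+Z,\ X-Zx)u^{-1}$. The resolvent identity gives
$$S(h)=-\Xi K_0^{-1}\Xi^\dagger+\Xi_1\Delta\Xi_1^\dagger-(\Xi_1\Delta)K^{-1}(\Xi_1\Delta)^\dagger .$$
The two components of $\Xi_1$ have valuations $>k/4$ and $\ge k/4$. All entries of $\Delta_1$ have valuation $>k/2$, except that $v(\sigma_1)\ge k/2$.

So the second term is $L-L^*$, where $L=\Xi_1\Delta_1\Xi_1^\dagger$ has $v(L)>k$. Also $v(\Xi_1\Delta)>3k/4$ and $v(K^{-1})\ge0$. Since $K$ is symmetric, the third term lies in $\mathfrak{sp}(V)$, and it has valuation $>3k/2$. Both terms are negligible. By (7),
$$\theta(h)=\psi_E\bigl(u^{-1}[xQ(Z)-b(X,Z)-zQ(X)]\bigr).$$
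Multiplying by (9) gives (8). ∎

**Lemma 5.** *For $x\ne0$, the integral of (8) over $\{v(Z)>k/4\}$ is independent of $z$.*

*Proof.* The argument of $\psi_E$ in (8) equals
$$\frac xu\,Q_\alpha(Z-X/x)-\frac{Q_\alpha(X)}x .$$
Let $\phi$ be the characteristic function of $-X/x+\{v>k/4\}$. Use the Fourier transform and self-dual measure attached to $\psi_E\circ b_\alpha$. Weil's formula [We] reads
$$\int\phi(Z)\,\psi_E(cQ_\alpha(Z))\,dZ=\gamma(cQ_\alpha)\,|c|_E^{-l}\int\hat\phi(Z)\,\psi_E(-Q_\alpha(Z)/c)\,dZ,$$
where $\gamma$ is the Weil index.

Take $c=x/u$, so that $1/c=1/x+z$ and $|c|_E=|x|_E$. By Lemma 3, $\hat\phi$ is supported in $\{v\ge3k/4\}$. There $\psi_E(zQ_\alpha(Z))=1$ by (3). Since $Q_\alpha$ has even dimension and discriminant character $\xi_0$, we have $\gamma(xu^{-1}Q_\alpha)=\xi_0(u)\gamma(xQ_\alpha)$. This cancels the factor $\xi_0(u)$ in (8). ∎

### 5.3. Proof of Proposition 2

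Choose a unit vector $w_0\in\Pi\otimes\pi$ transforming by $\tilde\theta\otimes\theta$. Let $f$ be the section supported on $\mathcal P\bar\Omega^{-1}$ with $f(\bar\nu^{-1})=w_0$ for $\bar\nu\in\bar\Omega$. Let $\Sigma$ and $\bar\Sigma$ be the ranges of $\sigma$ on $\Omega$ and of $\tau$ on $\bar\Omega$.

Fix $\nu\in\Omega$. Then $f(\bar\nu'\nu)\ne0$ exactly when $\nu\bar\nu\in\bar\nu'^{-1}\mathcal P$ for some $\bar\nu\in\bar\Omega$. In that case $f(\bar\nu'\nu)=\tilde\theta(a)\theta(h)w_0$. The change of variable $\bar\nu'\leftrightarrow\bar\nu$ has Jacobian a power of $|\det a|=1$. The integral defining $\mathcal If(\nu)$ is thus over a compact set, and is unaffected by analytic continuation.

By Lemmas 4 and 5, for $x\neq 0$,
$$\mathcal If(\nu)=\mathrm{vol}(\bar\Sigma)\int_{v(Z)>k/4}\psi_E\bigl(xQ_\alpha(Z)-b_\alpha(X,Z)\bigr)\,dZ\cdot w_0 .$$
Write $\|\mathcal If(\nu)\|^2$ as a double integral over $Z,Z'$, and integrate over $v(X)\ge k/4$. By Lemma 3, only the pairs with $v(Z-Z')>3k/4$ survive. For these, $v(xQ_\alpha(Z)-xQ_\alpha(Z'))>0$ by (3). Discarding the complement of $\Omega$, we obtain
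$$\frac{\int_{\mathcal U}\|\mathcal If\|^2}{\int_{\bar{\mathcal U}}\|f\|^2}\ \ge\ \mathrm{vol}(\Sigma)\,\mathrm{vol}(\bar\Sigma)\;\mathrm{vol}\{v(X)\ge\tfrac k4\}\;\mathrm{vol}\{v(Z)>\tfrac{3k}4\}.\tag{10}$$

To compute the volumes, use the basis $(\alpha^j)$ in the first copy of $E$ and its dual basis in the second. The measures of (R2) are then the coordinate measures $dX\,d\sigma$ and $dZ\,d\tau$. The basis vectors for $X$ and $Z$ have opposite valuations, as do those for $\sigma$ and $\tau$. In $F$, for every real $r$,
$$\mathrm{vol}\{v\ge r\}\,\mathrm{vol}\{v>-r\}=q^{-1}.$$
Since $\{v(Z)>3k/4\}=\alpha^{-1}\{v(Z)>-k/4\}$, the last two factors of (10) have product $q^{-2ln(1+k)}$. Likewise,
$$\mathrm{vol}(\Sigma)\,\mathrm{vol}(\bar\Sigma)=\frac{q^{-n(n+1)/2}}{[\mathfrak s_{\ge0}:\mathfrak s_{\ge k/2}]\,[\mathfrak s_{>0}:\mathfrak s_{>k/2}]},$$
where subscripts are conditions on $v$.

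Under entrywise multiplication, $\mathfrak s$ is a product of fields, one for each Galois orbit of pairs $\{i,j\}$. Each contains an element $\alpha_i+\alpha_j$ of valuation $-k$. For such a field, of ramification index $e$ and residue degree $f$, the two indices multiply to $q^{f(\lceil ek/2\rceil+\lfloor ek/2\rfloor)}=q^{efk}$. So the denominator is $q^{kn(n-1)/2}$. The right side of (10) is therefore $q^{-c}$, with
$$c=nN+2lnk+(1+k)\tfrac{n(n-1)}2 .$$

The restriction of $\rho$ to $W_F^k$ is a sum of distinct quadratic characters. So $\wedge^2\rho$ has all slopes equal to $k$, and $a(\wedge^2\rho)=(1+k)n(n-1)/2$. By hypothesis, $a(\rho\otimes\varphi_\pi)=nN+\mathrm{Sw}(\rho\otimes\varphi_\pi)$. Now (R2) and (10) give the proposition. ∎

## 6. Proof of Theorem A(2) and A(3)

By class field theory, view each $\chi_t$ as a character of the wild inertia group $W_F^{0+}$. By uniqueness, $W_F$ permutes these $N$ characters as it permutes the roots $t$. They are distinct on $W_F^k$. Indeed, over the splitting field $F'$ of $P$, they are given by $1+x\mapsto\psi_{F'}(tx)$ for $v(x)\ge k$.

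Let $\pi$ be tempered and contain $\theta$. Let $\mu_t$ be the multiplicity of $\chi_t|_{W_F^k}$ in $\varphi_\pi|_{W_F^k}$.

Suppose that $\chi_t$ does not occur in $\varphi_\pi|_{W_F^{0+}}$. With $\rho$ as in Section 5, all slopes of $\rho\otimes\varphi_\pi$ are then positive, and $n(N-\mu_t)$ of them are at least $k$. If $\mu_t\le1$, this gives $\mathrm{Sw}(\rho\otimes\varphi_\pi)>2lnk$, contradicting Proposition 2. So $\mu_t\ge2$ in this case.

If $\chi_t$ does occur, then $\mu_t\ge1$. Since $\sum_t\mu_t\le N$, every $\chi_t$ must occur. Thus
$$\varphi_\pi|_{W_F^{0+}}=\bigoplus_t\chi_t .$$
This restriction is multiplicity free, so $\mathrm{SL}_2(\mathbb C)$ acts trivially. The group $W_{F(t)}$ acts on the $\chi_t$-line by a character $\xi_t$. This line is non-isotropic because $\chi_t^2=1$, so $\xi_t^2=1$. Hence $\varphi_\pi$ has the stated form, and $\pi$ is supercuspidal by (R1). There are finitely many such $\pi$.

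Let $e_\theta\in C_c^\infty(G)$ be the idempotent of $(J,\theta)$. Subtract its components in these finitely many supercuspidal representations. The remainder lies in $C_c^\infty(G)$ and acts by zero in every tempered representation, so it vanishes by the Plancherel theorem. Thus these representations exist and are the only irreducible ones containing $\theta$. Moreover $\text{c-Ind}_J^G\theta$ is a finite sum of them. This proves part 2.

Now let $P$ be irreducible. The condition $\det\varphi_\pi=1$ says that $\xi|_{F^\times}=\det\mathrm{Ind}_{E/F}1$. As $F^\times U_E$ has odd index in $E^\times$, this determines $\xi$. By (R1), $\pi$ is unique. Since $E/F$ is tame, we also obtain
$$\chi_t|_{U_F}=1.\tag{11}$$

For the compact induction, we first show that
$$\mathrm{vol}(J)\,\mathrm{vol}(J')=q^{-(1+k)lN}.\tag{12}$$
Let $((y))$ be $y-\lfloor y\rfloor-\frac12$ for $y\notin\mathbb Z$, and $0$ for $y\in\mathbb Z$. This function is odd, and $((2y))=((y))+((y+\frac12))$.

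A Chevalley basis vector of valuation $w$, with $y=k/2-w$, contributes
$$\lfloor y\rfloor+1+\lceil y\rceil=2y+1-2((y))$$
to $-\log_q(\mathrm{vol}J\,\mathrm{vol}J')$. There are $lN$ basis vectors, and their valuations sum to zero. So it suffices to show that $\sum((y))=0$. With $0\le i,j<l$, the values of $y$ are
$$k(\tfrac12+i-j)\ \ (\text{all }i,j),\qquad k(2+i+j)\ \text{ and }\ -k(1+i+j)\ \ (i\le j).\tag{13}$$
Recall that $Nk$ is an odd integer. After cancelling opposite values, the first family contributes
$$\sum_{i=0}^{l-1}((k(i+\tfrac12)))=\sum_{j=1}^l((\tfrac12-kj))=\sum_{j=1}^l\bigl[((kj))-((2kj))\bigr].$$
The other two families telescope to
$$\sum_{i=0}^{l-1}\bigl[((k(l+1+i)))-((k(2i+1)))\bigr]=\sum_{j=1}^l\bigl[((2kj))-((kj))\bigr].$$
These cancel, which proves (12).

Since $a(\wedge^2\varphi_\pi)=(1+k)lN$, (R4) and (12) give
$$d(\pi)=[J':J]^{1/2}/\mathrm{vol}(J').$$
By Lemma 1, the irreducible representations $\kappa$ of $J'$ containing $\theta$ satisfy $\sum(\dim\kappa)^2=[J':J]$. Each $\text{c-Ind}_{J'}^G\kappa$ is a sum of $r\ge1$ copies of $\pi$, where $r\,d(\pi)=\dim\kappa/\mathrm{vol}(J')$. Thus $\dim\kappa=r[J':J]^{1/2}$. This forces $r=1$ and the uniqueness of $\kappa$.

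If $\gcd(m,N)=1$, no number in (13) is an integer, so $J=J'$. This proves part 3.

## 7. Proof of Theorem A(4)

Let $\varphi:W_F\to\mathrm{SO}_N(\mathbb C)$ be irreducible.

**Minimality.** Since $N$ is odd, $\varphi|_{W_F^{0+}}$ is a sum of characters. They form one orbit of odd size that is stable under inversion, so they have order at most $2$. If they were trivial, the same argument applied to tame inertia would make $\varphi$ unramified, which is impossible. So $\varphi$ has slope $k>0$.

If $N$ is prime and $\varphi$ is not minimal, then $W_F^k$ acts by a nontrivial quadratic scalar character. This contradicts $\det\varphi=1$.

Suppose instead that $\mathrm{Sw}\,\varphi=Nk$ is prime to $N$. Since $p\nmid N$, we can write $\varphi=\mathrm{Ind}_{E/F}\xi$ with $[E:F]=N$ [BH1]. An element of $E$ of valuation $-k$ then has $N$ conjugates with distinct leading terms. So $\varphi$ is minimal.

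**Setup.** Let $\varphi$ be minimal. By Clifford theory, $\varphi=\mathrm{Ind}_{E/F}\xi$ with $[E:F]=N$ and $\xi^2=1$. Also $\xi|_{U_F}=1$, because $\det\varphi=1$. Write $\xi(1+x)=\psi_E(t_0x)$ for $v(x)\ge k$. The differences of the $N$ conjugates of $t_0$ have valuation $-k$.

We have $k\le2v(2)$ because $\xi$ is quadratic. In the case of equality, the identity $(1+2w)^2=1+4(w+w^2)$ would let us take $t_0=1/4\in F$, which is impossible. So $k<2v(2)$, and $m=Nk$ is an odd integer by (H3).

We use two observations.

* **(a)** Let $r>0$ and $v(s)=-r$. If a character of $U_E$ is trivial on $U_F$ and equals $\psi_E(sx)$ at $1+x$ for $v(x)\ge r$, then $v(\mathrm{tr}\,s)>-r$. To see this, take $x\in F$.
* **(b)** Let $c$ be a rational number with odd denominator, and let $u\in F$ have $v(u)\ge2c$. Then some $u'\in F$ has $v(u')\ge c$ and $v(u-u'^2)>2c$. Indeed, if $v(u)=2c$ then $c\in\mathbb Z$, and the residue field is perfect.

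**First approximation.** Let $T^N+\sum c_jT^j$ be the minimal polynomial of $t_0$. Then $v(c_j)\ge-(N-j)k$, with strict inequality for $j=2l$ by (a). For $0\le i<l$, put $d_i=-c_{2i}$, and use (b) to choose $a_i$ with $v(c_{2i+1}-a_i^2)>-2(l-i)k$.

After rescaling, $P$ and this minimal polynomial have the same separable reduction. By Hensel's lemma, $P$ has a root $t\in E$ with $v(t-t_0)>-k$. So the datum is regular, $P$ is irreducible, and $\xi|_{U_E}\in\mathcal X$.

**Improvement.** Suppose $r=\lambda(\xi/\chi_t)>0$. Then $r<k$, and $r$ is odd by (H3). Choose $s$ with $v(s)=-r$ and $(\xi/\chi_t)(1+x)=\psi_E(sx)$ for $v(x)\ge r$. By (11) and (a), $v(\mathrm{tr}\,s)>-r$.

Write $sP'(t)=\sum_{j=0}^{2l}u_jt^j$ with $u_j\in F$. The powers of $t$ form an orthogonal basis, so $v(u_j)\ge-r-(2l-j)k$. By Euler's formula $u_{2l}=\mathrm{tr}\,s$, so the inequality is strict for $j=2l$.

Since $k$ and $r$ are odd, (b) applies to $u_{2i+1}$ with $c=-(l-i)k+(k-r)/2$. Call the resulting element $b_i$. Put
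$$B=\sum_{i<l}b_iT^i,\qquad A_1=A+B,\qquad D_1=D+\sum_{i<l}u_{2i}T^{2i}.$$
The rescaled reduction of $P$ is unchanged. So $(A_1,D_1)$ is a regular datum, its polynomial has a root $t_1\in\mathcal D$, and the set $\mathcal X$ is the same. Let $R_1$ and $\Phi_1$ be the associated maps. For $z\in\mathcal D$,
$$R_1(z)-R(z)=\frac{(D_1-D)(z)-R(z)\,(2AB+B^2)(z)}{A_1(z)^2}.$$

Work in the numerator modulo valuation $>-2lk-r$. The term containing $2AB$ vanishes by (1), and so do the cross terms of $B^2$. We may replace $z$ and $R(z)$ by $t$, and ignore signs. The numerator becomes $\sum_{j<2l}u_jt^j\equiv sP'(t)$. The denominator has the same leading term as $P'(t)$. Therefore
$$v(R_1(z)-R(z)-s)>-r .$$

By (H1) and (H2), $\lambda(\Phi_1\chi_t/\chi_t)=r$ and $\lambda(\xi/\Phi_1\chi_t)<r$. By (5), each further application of $\Phi_1$ changes the character by one with $\lambda<r$. So the fixed point $\chi_{t_1}$ of $\Phi_1$ satisfies $\lambda(\xi/\chi_{t_1})<r$.

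After finitely many steps we reach a datum with $\chi_t=\xi|_{U_E}$. By part 3, its parameter is $\varphi$. This completes the proof of Theorem A. ∎

## 8. Odd residual characteristic

The result of this section is much easier than Theorem A. It combines [BHS1] with a root number, an idea used for $m=1$ in [AK] and [BHS2]. The authors of [BHS2] also remark that their Hecke algebra computation applies to such strata.

Let $p$ be odd, and let $\psi$ be trivial on $\mathfrak p$ but not on $\mathfrak o$. Let $\beta\in\mathfrak{sp}(V)$ generate a field $E$ of degree $2l$, with $v(\beta)=-m/2l$, $m>0$ and $\gcd(m,2l)=1$. We allow $p\mid l$.

Identify $V$ with $E$ to define a valuation on $\mathrm{End}_F(V)$, and put $H=\{1+x:v(x)>m/4l\}$. Let $\vartheta$ be a character of $E^\times H\cap G$ with $\vartheta(1+x)=\psi(\mathrm{Tr}\,\beta x)$ on $H\cap G$. Then $\pi=\text{c-Ind}\,\vartheta$ is irreducible and supercuspidal [St]. For $m=1$ these are the simple supercuspidal representations.

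**Theorem B.** *The parameter of $\pi$ is $\rho\oplus\tau$, where $\tau=((-1)^l\det\beta,\cdot)_F$ and $\rho$ is the parameter of $\text{c-Ind}_{E^\times H}^{\mathrm{GL}(V)}\Lambda$. The character $\Lambda$ is determined by*
$$\Lambda(1+x)=\psi(2\,\mathrm{Tr}\,\beta x)\ \text{ on }H,\qquad\Lambda(u)=\vartheta(u/u^*)\ \text{ on }U_E,$$
$$\Lambda|_{F^\times}=\tau,\qquad\Lambda(2\beta)=\vartheta(-1)\,\varepsilon(\tfrac12,\tau,\psi).$$

*Proof.* By [BHS1], the endo-parameter of the lift of $\pi$ is obtained by squaring the self-dual simple character of $\pi$ and adding the trivial endo-class. Hence $\varphi_\pi=\rho\oplus\tau$, where $\rho$ is irreducible orthogonal and $\tau=\det\rho$. Moreover $\rho$ corresponds to a character $\Lambda$ satisfying the first three formulas. It remains to find $\tau$ and $\Lambda(2\beta)$.

An orthogonal representation satisfies $a(\rho)\equiv a(\det\rho)\pmod2$ [Se]. Since $a(\rho)=2l+m$ is odd, $\tau$ is ramified.

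The involution $g\mapsto(g^*)^{-1}$ preserves $\Lambda|_{U_EH}$. Distinct extensions of this simple character induce to distinct representations. So self-duality implies that the involution preserves $\Lambda$, whence $\Lambda(\beta)^2=\tau(-1)$.

We have $\beta^{2l}=-u\det\beta$ with $u=u^*\in U_E$, and $\Lambda(u)=1$. Hence $\tau(-d)=1$ for $d=(-1)^l\det\beta$. As $v(d)$ is odd and $\tau$ is ramified, $\tau=(d,\cdot)_F$.

Since $m$ is odd, the Gauss sum formula of [BF] gives
$$\varepsilon(\tfrac12,\rho,\psi)=\Lambda(2\beta)^{-1}\psi(\mathrm{Tr}\,2\beta)=\Lambda(2\beta)^{-1}.$$
Lapid's identity $\varepsilon(\frac12,\varphi_\pi,\psi)=\pi(-1)$ ([La]; see also [BHS2, §5]) now gives the last formula. The four formulas determine $\Lambda$, because $F^\times$, $U_E$ and $\beta$ generate $E^\times$. ∎
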